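\documentclass[aip,jmp,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Comparing dark matter, modified Newtonian dynamics and modified gravity without a halo profile: exact degeneracies and sharp bounds for galaxy rotation curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare dark matter with modified Newtonian dynamics (MOND) and modified gravity without choosing a halo profile. We only require the galaxy and the halo to be axisymmetric, with non-negative densities that do not increase with cylindrical radius. We prove that the rotation curve given by Milgrom's algebraic law is reproduced exactly by such a halo, for every such galaxy, if and only if the excess acceleration is a non-negative concave function of the Newtonian acceleration. The simple interpolation function has this property. For other functions we find the exact worst-case residual. In velocity it lies between $0.89\%$ and $0.95\%$ for the radial acceleration relation, and between $1.93\%$ and $1.99\%$ for the standard function. For multi-Gaussian galaxies, which include the usual exponential disk and bulge models, a \emph{spherical} halo of non-increasing density reaches the same accuracy. The weak-field law of Moffat's MSTG theory is also reproduced exactly, by a halo of free shape. In these galaxies, a statistical preference for the simple function over dark matter can therefore only come from the restrictions placed on the halo. We also give a profile-free inequality that can exclude all halos of our class.
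\end{abstract}

\maketitle

\section{Introduction}

The outer parts of spiral galaxies rotate faster than their visible mass allows in Newtonian theory \cite{Rubin,Bosma}. The usual remedy is a dark halo, described by the NFW profile \cite{NFW} or by one of many cored profiles. MOND \cite{M83} instead changes the dynamics below an acceleration $a_0$, and predicts the curve from the baryons once an interpolation function is chosen. A third remedy is to change the force between two masses, as in Moffat's metric-skew-tensor gravity (MSTG) \cite{Moffat}.

Li, Tang and Lin \cite{LTL}, hereafter LTL, ranked six models of these types by information criteria on 9 high-surface brightness (HSB) and 9 low-surface brightness (LSB) galaxies. MOND won most often, but no model could be singled out, and they suspected that their two halo profiles were too simple. Larger studies have not removed this ambiguity. Khelashvili et al.\ \cite{Khel} found a preference for dark matter. Beck \cite{Beck} found that dwarf galaxies prefer cored halos to MOND, but do not significantly prefer NFW halos to MOND with free $a_0$. Da Silva \cite{Silva} found that most decisive verdicts between NFW and MOND disappear when correlated errors are allowed; see also Ref.~\cite{Smith}. All these comparisons use a finite list of halo profiles.

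It is well known that the extra force of MOND can be formally attributed to a ``phantom'' density \cite{M86,M01,Dunkel,Edmonds}. This does not yet give an acceptable halo, because the phantom density can be negative \cite{M86} or form a hollow shell. The work closest to ours is that of Milgrom and Sanders \cite{MS}, who studied such shells for point masses, dumbbells and rods, and showed that they depend on the interpolation function. For modified gravity of Yukawa type, a phantom description is also known \cite{MT,Brownstein}. To our knowledge it has not been determined when the MOND curve of a general flattened galaxy can be produced by a positive, decreasing halo, or how large the unavoidable error is otherwise.

In this paper we answer both questions. The results hold for all mass-to-light ratios and all values of $a_0$. They are analytic, and we perform no new fits.

Section~\ref{sec:models} defines the galaxies, halos and force laws. In Section~\ref{sec:results} we construct the halos and prove that their worst-case accuracy is optimal. Section~\ref{sec:comparison} draws the consequences for model selection and for the sample of LTL. Section~\ref{sec:summary} contains the discussion and summary.

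\section{Theoretical models}\label{sec:models}

\subsection{Structure of galaxies and halos}

We use cylindrical coordinates $(R,z)$ and put $r^2=R^2+z^2$. A locally finite mass distribution is called \emph{declining} if it is a superposition of uniform thin disks centered on the $z$ axis and perpendicular to it. We write $dm(b,\zeta)$ for the mass in disks of radius $b\ge0$ at height $\zeta$, and require $\int(1+b+|\zeta|)^{-3}dm<\infty$ so that the radial force converges.

The density of such a distribution does not increase with $R$ at fixed $z$. Conversely, a density that falls monotonically to zero with $R$ at each height is a superposition of this kind, with
\begin{equation}
dm=-\pi b^2\,\partial_b\rho(b,\zeta)\,db\,d\zeta .
\end{equation}
The NFW and core-modified halos of LTL are declining, and so are their flattened versions. By a \emph{galaxy} we mean a declining distribution of finite mass $M_b>0$.

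We call a galaxy \emph{multi-Gaussian} (cf.\ Ref.~\cite{MGE}) if
\begin{equation}\label{eq:mg}
\rho_b(R,z)=\int_0^\infty e^{-\beta R^2}\,d\omega_z(\beta),\qquad \omega_z\ge0,
\end{equation}
where thin layers are allowed. By Bernstein's theorem this means that $\rho_b$ is completely monotonic in $R^2$. The function $\exp(-u^\gamma)$ is completely monotonic in $u$ for $0<\gamma\le1$. Hence the class contains exponential disks with any vertical profile, the bulges
\begin{equation}\label{eq:bulge}
\rho\propto\exp\left[-\left(\frac{R^2+z^2/q^2}{r_b^2}\right)^{1/(2N)}\right],\qquad N\ge\tfrac12,
\end{equation}
of any axis ratio $q$, and all sums of these.

\subsection{Models of rotation velocity}

Let $g=V^2/R$ be the inward radial acceleration in the plane $z=0$, and $g_N$ its Newtonian value for the baryons. We disregard radii where $g_N$ is infinite, such as the rim of a sharp-edged thin disk. In the dark matter model
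\begin{equation}
V_{\rm DM}^2=R\,(g_N+g_h),
\end{equation}
where $g_h$ is the Newtonian field of the halo.

For MOND we set $a_0=1$ and use the algebraic law
\begin{equation}\label{eq:mond}
V_{\rm MOND}^2=R\,F(g_N),\qquad F(y)=y+h(y).
\end{equation}
This is the law fitted in Refs.~\cite{LTL,Beck,Silva}. It is exact for circular orbits in modified-inertia theories \cite{M94}. We assume that $F$ is continuous and positive for $y>0$, and that $F(y)=O(\sqrt y)$ as $y\to0$. We call $h$ the excess acceleration. The simple \cite{FB}, standard \cite{M83} and radial acceleration relation (RAR) \cite{MLS} functions are given by
\begin{align}
\text{simple:}&\quad y=F^2/(1+F),\\
\text{standard:}&\quad y=F^2/\sqrt{1+F^2},\\
\text{RAR:}&\quad F=y/(1-e^{-\sqrt y}).
\end{align}

In MSTG a unit mass at distance $D$ produces the acceleration
\begin{equation}\label{eq:mstg}
\frac{G}{D^2}\left[1+\alpha f(D/r_0)\right],\qquad f(u)=1-(1+u)e^{-u},
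\end{equation}
where $\alpha,r_0>0$ are constant within a galaxy. We sum this law over the source, as in the weak-field treatment of Moffat and Rahvar \cite{MR}. LTL use instead the shortcut $g=[1+\alpha f(R/r_0)]g_N$, which is exact for a point mass. We return to the difference in Section~\ref{sec:test}.

\section{Best-matching results}\label{sec:results}

\subsection{Rotation curves as potentials in five dimensions}

Regard $(R,z)$ as a point $X=(\bm x,z)$ of $\mathbb R^4\times\mathbb R$ with $|\bm x|=R$. Replace each disk $(b,\zeta)$ by the same mass, spread uniformly over the three-sphere $|\bm x|=b$, $z=\zeta$. We denote the resulting measure on $\mathbb R^5$ by $m$ as well. For the gravitational potential $\Phi$ put
\begin{equation}
U=R^{-1}\partial_R\Phi ,
\end{equation}
so that $g=RU$ in the plane. Raising the dimension in this way is a classical device of axisymmetric potential theory \cite{Weinstein}.

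\begin{lemma}\label{lem:lift}
(a) For a declining distribution,
\begin{equation}\label{eq:lift}
U(X)=G\int_{\mathbb R^5}\frac{dm(Y)}{|X-Y|^3},
\end{equation}
so $U$ is superharmonic in $\mathbb R^5$.
(b) Conversely, let $U(R,z)\ge0$ be superharmonic in $\mathbb R^5$, and let its mean $\bar U(r)$ over the sphere $|X|=r$ satisfy $\int_1^\infty\bar U\,dr<\infty$. Then $U$ belongs to a declining distribution.
\end{lemma}

\emph{Proof.} (a) Take a disk of unit mass and any pair potential $\phi(D)$. The divergence theorem turns the radial force into an integral over the rim,
\begin{equation}
\partial_R\Phi=-\frac1{\pi b}\int_0^{2\pi}\phi(D)\cos\varphi\,d\varphi,
\end{equation}
where $D^2=R^2+b^2-2bR\cos\varphi+(z-\zeta)^2$. An integration by parts gives
\begin{equation}\label{eq:disk}
U=\frac2\pi\int_0^\pi\frac{\phi'(D)}{D}\sin^2\varphi\,d\varphi .
\end{equation}
The weight $(2/\pi)\sin^2\varphi\,d\varphi$ is the distribution of the polar angle on a three-sphere. Taking $\phi=-G/D$ and summing over disks gives Eq.~(\ref{eq:lift}).

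(b) By the Riesz decomposition theorem \cite{AG}, a non-negative superharmonic function on $\mathbb R^5$ is a non-negative constant plus the potential (\ref{eq:lift}) of a unique positive measure. The condition on $\bar U$ makes the constant zero. By uniqueness, $m$ is invariant under rotations of $\bm x$, so it describes a superposition of disks. Since
\begin{equation}\label{eq:mean}
\bar U(r)=G\int\max(r,|Y|)^{-3}dm(Y),
\end{equation}
the same condition gives $\int_{|Y|>1}|Y|^{-2}dm<\infty$. A large disk of radius $b$ puts only a fraction $O(b^{-2})$ of its mass in a fixed bounded region. The three-dimensional mass is therefore locally finite. $\square$

\subsection{Best-matching with halos of free shape}

A non-negative concave function $k$ on $(0,\infty)$ is continuous and non-decreasing. It is the lower envelope of a family of straight lines,
\begin{equation}\label{eq:env}
k(y)=\inf_j\,(p_jy+q_j),\qquad p_j,q_j\ge0 .
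\end{equation}

\begin{theorem}\label{th:free}
Let $k\ge0$ be concave, with $k(y)=O(\sqrt y)$ as $y\to0$. Every galaxy has a declining halo with $g_h=k(g_N)$ at all radii. Every galaxy also has a declining halo that reproduces its MSTG rotation curve at all radii.
\end{theorem}

\emph{Proof.} Let $U_b$ be the function (\ref{eq:lift}) of the baryons, and define
\begin{equation}\label{eq:Uh}
U_h=\frac{k(rU_b)}{r}=\inf_j\left(p_jU_b+\frac{q_j}{r}\right),
\end{equation}
with $k(\infty)=\sup k$. In five dimensions $\Delta r^{-1}=-2r^{-3}$, so every function under the infimum is superharmonic. The infimum inherits the mean-value inequality. It is lower semicontinuous for $r>0$, because $U_b$ is and $k$ is continuous and non-decreasing. Thus $U_h$ is superharmonic for $r>0$. Being non-negative, it extends superharmonically across the origin \cite{AG}.

Equation (\ref{eq:mean}) gives $\bar U_b\le GM_b/r^3$. By Jensen's inequality,
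\begin{equation}
\bar U_h(r)\le r^{-1}k(GM_b/r^2)=O(r^{-2})\qquad(r\to\infty).
\end{equation}
Lemma~\ref{lem:lift}(b) now supplies a declining halo. In the plane $r=R$, so $g_h=RU_h=k(g_N)$.

For MSTG, Eq.~(\ref{eq:disk}) shows that the extra force corresponds to
\begin{equation}
U_h=\alpha G\int\frac{f(|X-Y|/r_0)}{|X-Y|^3}\,dm_b(Y)\le\alpha U_b .
\end{equation}
The kernel is positive and superharmonic, since
\begin{equation}
\Delta\frac{f(r/r_0)}{r^3}=\frac1r\frac{d}{dr}\frac{e^{-r/r_0}}{r_0^2\,r}<0 .
\end{equation}
Lemma~\ref{lem:lift}(b) applies again. $\square$

The MSTG halo is the known phantom density of that theory. The halo (\ref{eq:Uh}) is also explicit. Poisson's equation gives $\Delta U=4\pi G R^{-1}\partial_R\rho$ in five dimensions. For smooth $k$ and $\rho_b$, and with $t=rU_b$, we find
\begin{equation}
\partial_R\rho_h=k'\partial_R\rho_b-\frac{R}{4\pi G}\left[\frac{2(k-tk')}{r^3}-\frac{k''|\nabla t|^2}{r}\right],
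\end{equation}
where $k$ and its derivatives are evaluated at $t$. Each of the three terms is non-positive.

\subsection{Best-matching with spherical halos}

Rotation curves are usually fitted with spherical halos. For multi-Gaussian galaxies this restriction costs nothing. In this subsection a dot denotes $R\,d/dR$.

\begin{lemma}\label{lem:gauss}
The field of a multi-Gaussian galaxy satisfies
\begin{equation}\label{eq:L}
\mathcal Dg_N\equiv\ddot g_N+2\dot g_N-\tfrac72g_N<0 .
\end{equation}
\end{lemma}

\emph{Proof.} A layer of surface density $e^{-\beta R^2}$ at height $\zeta$ produces the field \cite{BT}
\begin{equation}\label{eq:hankel}
g=\frac{\pi G}{\beta}\int_0^\infty e^{-\kappa^2/4\beta}e^{-\kappa|\zeta|}J_1(\kappa R)\,\kappa\,d\kappa .
\end{equation}
First let $\zeta=0$ and $\beta=1$. With $\xi=R^2$, the Gaussian Bessel integral and Kummer's transformation give
\begin{equation}
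g=\pi^{3/2}G\,Re^{-\xi}\,{}_1F_1(\tfrac12;2;\xi)=\pi^{3/2}G\sum_{n\ge0}u_ne_n,
\end{equation}
where
\begin{equation}
e_n=Re^{-\xi}\xi^n,\qquad u_0=1,\qquad \frac{u_n}{u_{n-1}}=\frac{2n-1}{2n(n+1)} .
\end{equation}
From $\dot e_n=(2n+1)e_n-2e_{n+1}$ we obtain
\begin{equation}
\mathcal De_n=(4n^2+8n-\tfrac12)e_n-(8n+12)e_{n+1}+4e_{n+2}.
\end{equation}
Hence $\mathcal Dg=\pi^{3/2}G\sum w_ne_n$, with $w_0=-\frac12$ and
\begin{equation}
w_n=\frac{-28n^2+104n-3}{4n(n+1)(2n-3)}\,u_{n-1}\qquad(n\ge1).
\end{equation}
Only $w_2=31/32$ and $w_3=19/768$ are positive. We also have $w_1=-73/8$ and $w_5=-61/122880$. Therefore
\begin{equation}
\sum_nw_n\xi^n<\xi\left(-9+\xi+\frac{\xi^2}{40}-\frac{\xi^4}{2048}\right).
\end{equation}
Use $\xi\le\frac92+\xi^2/18$, then $\frac1{18}+\frac1{40}<\frac1{12}$, and finally $\xi^2/12-\xi^4/2048\le\frac{32}9$. The bracket is at most $-9+\frac92+\frac{32}9<0$. This proves Eq.~(\ref{eq:L}) for one Gaussian disk in the plane. Since $\mathcal D$ is scale invariant, it holds for every $\beta$.

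For $\zeta\ne0$, insert in Eq.~(\ref{eq:hankel}) the identity
\begin{equation}
e^{-\kappa|\zeta|}=\frac{|\zeta|}{2\sqrt\pi}\int_0^\infty\tau^{-3/2}e^{-\zeta^2/4\tau}e^{-\kappa^2\tau}d\tau .
\end{equation}
The field of the layer becomes a positive mixture of fields of Gaussian disks in the plane, with the same total mass. The same is then true of $g_N$. For one such disk, $\dot g/g$ and $\ddot g/g$ are continuous and have finite limits as $R\to0$ and $R\to\infty$, so they are bounded. We may therefore apply $\mathcal D$ under the integral. $\square$

\begin{theorem}\label{th:sph}
Let $k\ge0$ be such that $k(s^2)$ is concave in $s$ and is $O(s)$ as $s\to0$. For every multi-Gaussian galaxy,
\begin{equation}\label{eq:Mh}
M_h(r)=r^2k\big(g_N(r)\big)/G
\end{equation}
is the mass profile of a spherical halo with non-negative, non-increasing density. This halo has $g_h=k(g_N)$.
\end{theorem}

\emph{Proof.} Put $s=\sqrt{g_N}$ and $v=R^3$. Direct differentiation gives
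\begin{align}
9R^4\frac{d^2(R^2s)}{dv^2}&=\ddot s+\dot s-2s\nonumber\\
&=\frac1{2s}\left[\mathcal Dg_N-\frac{(\dot g_N+g_N)^2}{2g_N}\right].\label{eq:crit}
\end{align}
By Lemma~\ref{lem:gauss}, $R^2s$ is concave in $v$. So is $R^2=v^{2/3}$. Applying Eq.~(\ref{eq:env}) to $k(s^2)$ as a function of $s$, we get
\begin{equation}
GM_h=\inf_j\,(p_jR^2s+q_jR^2).
\end{equation}
Thus $M_h$ is a non-negative concave function of $v$ on $(0,\infty)$, and hence non-decreasing. The density $(3/4\pi)\,dM_h/dv$ is non-negative and non-increasing. There is no central point mass, because $k(s^2)/s$ and $R^2g_N$ are bounded. $\square$

The multi-Gaussian hypothesis served mainly to make the bracket in Eq.~(\ref{eq:crit}) non-positive. For any other baryonic model, that sign can be checked directly from $g_N$.

\subsection{The smallest possible residual}

We measure the failure of $h$ to be concave by a number $\Lambda(F)$. It is the smallest $\lambda\ge1$ for which some concave $k\ge0$ satisfies
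\begin{equation}\label{eq:Lambda}
F(y)/\lambda\le y+k(y)\le\lambda F(y)\qquad\text{for all }y>0 .
\end{equation}
If such a $\lambda$ exists, the minimum is attained, because the lower limit of a sequence of concave functions is concave. Otherwise we put $\Lambda=\infty$. In particular, $\Lambda=1$ exactly when $h$ is non-negative and concave.

\begin{theorem}\label{th:sharp}
Let $1\le\lambda<\infty$. The following statements are equivalent.

(i) Every galaxy has a declining halo such that
\begin{equation}\label{eq:match}
\lambda^{-1/2}\le V_{\rm DM}/V_{\rm MOND}\le\lambda^{1/2}\quad\text{at all radii.}
\end{equation}

(ii) $\lambda\ge\Lambda(F)$.
\end{theorem}

\emph{Proof.} If (ii) holds, take $k$ from Eq.~(\ref{eq:Lambda}). It is $O(\sqrt y)$ at the origin, so Theorem~\ref{th:free} gives (i).

For the converse, we extract a concave function from the halos of a sequence of light disks. Let $GW(R;P)$ be the field in the plane of a unit-mass disk $P=(b,\zeta)$. Let $\ell$ be the distance from $(R,0)$ to $P$ in the $(R,z)$ half-plane. By Eq.~(\ref{eq:disk}),
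\begin{equation}\label{eq:W}
W=\frac{2R}\pi\int_0^\pi\frac{\sin^2\varphi\,d\varphi}{[\ell^2+4bR\sin^2(\varphi/2)]^{3/2}} .
\end{equation}
For $1\le R\le2$ this is bounded when $\ell\ge\frac12$. When $\ell\le\frac12$, the small angles contribute $(2R/\pi)(bR)^{-3/2}\ln(1/\ell)$ up to a bounded term, and $b=R+O(\ell)$. So, uniformly,
\begin{equation}\label{eq:log}
W=\frac{2}{\pi R^2}\ln\frac1\ell+O(1).
\end{equation}

Put $\epsilon=e^{-L}$, and let $\langle\cdot\rangle_L$ be the average over $1+\epsilon\le R\le1+2\epsilon$. We claim that, as $L\to\infty$ and uniformly in $P$,
\begin{equation}\label{eq:claim}
\langle W(\cdot\,;P)\rangle_L=\left[1+O(L^{-1})\right]\min\left\{W(1;P),\frac{2L}\pi\right\}.
\end{equation}
Let $\ell_0$ be the distance from $(1,0)$ to $P$. There are two cases.

If $\ell_0\ge\sqrt\epsilon$, every distance $D$ in Eq.~(\ref{eq:disk}) changes by a factor $1+O(\sqrt\epsilon)$ as $R$ moves from $1$ to $1+2\epsilon$. Moreover $W(1;P)\le L/\pi+O(1)<2L/\pi$. This gives Eq.~(\ref{eq:claim}).

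If $\ell_0<\sqrt\epsilon$, rescaling lengths by $\epsilon$ shows that $\langle\ln(1/\ell)\rangle_L=\min\{L,\ln(1/\ell_0)\}+O(1)$. By Eq.~(\ref{eq:log}), the average and the minimum in Eq.~(\ref{eq:claim}) both equal $(2/\pi)\min\{L,\ln(1/\ell_0)\}+O(1)$. The leading term is at least $L/\pi$, so Eq.~(\ref{eq:claim}) holds in this case too.

Now take as galaxy the uniform disk $P=(1,0)$ with mass $\pi\eta/2G$. By (i) it has a halo $m_\eta$ that satisfies Eq.~(\ref{eq:match}). Define
\begin{equation}
k_\eta(y)=G\int\min\left\{W(1;P),\frac{2y}{\pi\eta}\right\}dm_\eta(P).
\end{equation}
This function is non-negative and concave in $y$.

Fix $y>0$, put $L=y/\eta$, and let $\eta\to0$. On the averaging interval, Eq.~(\ref{eq:log}) gives $g_N=y+O(\eta)$, and Eq.~(\ref{eq:claim}) gives $\langle g_h\rangle_L=[1+o(1)]k_\eta(y)$. Averaging the square of Eq.~(\ref{eq:match}) and using the continuity of $F$, we obtain
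\begin{equation}
F(y)/\lambda-o(1)\le y+[1+o(1)]k_\eta(y)\le\lambda F(y)+o(1).
\end{equation}
The lower limit of $k_\eta$ along $\eta=1/n$ is concave and non-negative, and it satisfies Eq.~(\ref{eq:Lambda}). Hence $\lambda\ge\Lambda(F)$. $\square$

The worst-case fractional residual in velocity is therefore exactly
\begin{equation}
\delta=\sqrt{\Lambda(F)}-1 ,
\end{equation}
in the two-sided sense of Eq.~(\ref{eq:match}).

\subsection{The three interpolation functions}\label{sec:three}

\begin{theorem}\label{th:num}
For the simple, RAR and standard functions, $\Lambda$ obeys the bounds in Table~\ref{tab:main}. In each case, every multi-Gaussian galaxy has a spherical halo of non-increasing density that satisfies Eq.~(\ref{eq:match}) with $\lambda=\Lambda$.
\end{theorem}

\begin{table}[htbp]
\caption{The worst-case mismatch between MOND and the best declining halo. The last column gives a condition under which the match is exact.}\label{tab:main}
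\begin{tabular}{lccc}
\hline\hline
Function & $\Lambda$ & $\delta$ & Exact if\\ \hline
simple & $1$ & $0$ & always\\
RAR & $1.018$--$1.019$ & $0.89\%$--$0.95\%$ & $\sup g_N\le2.5\,a_0$\\
standard & $1.039$--$1.040$ & $1.93\%$--$1.99\%$ & $\sup g_N\le0.48\,a_0$\\
\hline\hline
\end{tabular}
\end{table}

\emph{Proof.} Write $y=s^2$. For the simple function, the substitution $s=2\sinh\vartheta$ gives $h=1-e^{-2\vartheta}$ and $dh/ds=e^{-2\vartheta}/\cosh\vartheta$. So $h$ is increasing and concave in $s$, and hence concave in $y$. Theorems~\ref{th:free} and \ref{th:sph} apply with $k=h$.

For the other two functions put $B=(e^s-1)^{-1}$. Then
\begin{align}
\text{standard:}&\quad\frac{d^2y}{dF^2}=\frac{2-F^2}{(1+F^2)^{5/2}},\\
\text{RAR:}&\quad\frac{d^2F}{dy^2}=\frac{B(1+B)}{4s}\left(s\coth\frac s2-3\right).
\end{align}
In both cases $F$ is concave below a point $y_*$ and convex above it, and $F'\to1$ at infinity. For the standard function $F(y_*)=\sqrt2$. For the RAR function $4<y_*<9$.

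For $\lambda>1$ put $F_-=F/\lambda-y$ and $F_+=\lambda F-y$. The function $F_-$ decreases for $y\ge y_*$, so it attains its maximum $c$ at some $y_1<y_*$. Let $d$ be the minimum of $F_+$ on $[y_*,\infty)$. Any $k$ in Eq.~(\ref{eq:Lambda}) is non-decreasing and lies between $F_-$ and $F_+$, so $c\le d$ is necessary.

This condition is also sufficient. Take
\begin{equation}\label{eq:kopt}
k(y)=F_-\big(\min\{y,y_1\}\big).
\end{equation}
This function is concave, non-negative and at least $F_-$. It is at most $F_+$ for $y\le y_1$ and for $y\ge y_*$. In between, $F_+$ is concave and is at least $c$ at both ends, so $k\le F_+$ there too.

\begin{table}[htbp]
\caption{Values of $F$ and $F'$ at four points $y_A<y_B<y_*<y_C<y_D$, evaluated from the defining formulas.}\label{tab:val}
\begin{tabular}{lcccccc}
\hline\hline
&\multicolumn{3}{c}{standard}&\multicolumn{3}{c}{RAR}\\
& $y$ & $F$ & $F'$ & $y$ & $F$ & $F'$\\ \hline
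$A$ & 0.40142 & 0.70 & 1.0435 & 1.96 & 2.60153 & 1.0232\\
$B$ & 0.45000 & 0.75 & 1.0163 & 2.25 & 2.89624 & 1.0099\\
$C$ & 2.84605 & 3.00 & 0.9583 & 16.00 & 16.29852 & 0.9806\\
$D$ & 3.05434 & 3.20 & 0.9621 & 16.81 & 17.09328 & 0.9817\\
\hline\hline
\end{tabular}
\end{table}

It remains to compare $c$ and $d$, using Table~\ref{tab:val}. For the standard function with $\lambda=1.039$,
\begin{equation}
c\ge F_-(y_A)>0.272>0.271>F_+(y_C)\ge d .
\end{equation}
For the RAR function with $\lambda=1.018$, the same chain holds with the numbers $0.595$ and $0.592$. This proves the lower bounds on $\Lambda$.

For the upper bounds take $\lambda=1.040$ and $\lambda=1.019$, respectively. The tabulated slopes place the maximum of $F_-$ in $(y_A,y_B)$ and the minimum of $F_+$ in $(y_C,y_D)$. Concavity and convexity then give
\begin{align}
c&\le F_-(y_A)+F_-'(y_A)(y_B-y_A),\\
d&\ge F_+(y_C)+F_+'(y_C)(y_D-y_C).
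\end{align}
We find $c<0.272<0.273<d$ for the standard function, and $c<0.595<0.607<d$ for the RAR function.

To obtain spherical halos, we show that the function (\ref{eq:kopt}) is concave in $s$. Since $F_-=h/\lambda-(1-1/\lambda)s^2$, it suffices that $h$ be concave in $s$ up to $y_1<y_B$. For the standard function,
\begin{align}
\frac{d^2h}{ds^2}&=\frac{2F(6+F^2)(1+F^2)^{3/2}}{(2+F^2)^3}-2\nonumber\\
&\le\tfrac32F\sqrt{1+F^2}-2,
\end{align}
which is negative for $F\le0.9$. For the RAR function we use $s\coth(s/2)\le2+s^2/6$ and $1-e^{-s}\le s-s^2/2+s^3/6$ to get
\begin{align}
\frac{d^2h/ds^2}{B(1+B)}&=2(1-e^{-s})-4s+s^2\coth\frac s2\nonumber\\
&\le-s^2(1-s/2),
\end{align}
which is negative for $s<2$. Both ranges extend beyond $y_B$, so Theorem~\ref{th:sph} applies.

Both ranges also contain the maximum of $h$. It lies at $F^2=(\sqrt5-1)/2$, or $y\simeq0.486$, for the standard function. It lies at $s=2(1-e^{-s})$, or $y\simeq2.54$, for the RAR function. If $g_N$ stays below this value, we take for $k$ the function $h$ continued by a constant beyond its maximum, and the match is exact. $\square$

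We add two extensions. First, the external-field formula of Chae et al.\ \cite{Chae} has the excess $h(y+y_e)-h(y_e)$. Here $h$ is the simple function and $y_e\ge0$ is the Newtonian external field. This excess is non-negative and concave, so Theorem~\ref{th:free} reproduces it exactly.

Second, real baryons need not be exactly declining. Suppose that $g_N$ lies within a factor $\sigma$ of the field $\hat g$ of a declining, or multi-Gaussian, galaxy. Use the halo with $g_h=k(\hat g)$. For the three functions above, concavity in $s$ gives $k(\sigma y)\le\sqrt\sigma\,k(y)$. The velocity error thus grows by at most a factor $\sigma^{1/4}$. Irregularities of $10\%$ in $g_N$ cost at most a further $2.5\%$ in $V$.

\section{Model comparison}\label{sec:comparison}

\subsection{Consequences for statistical criteria}

Consider any likelihood that depends on the force law only through $V(R)$. It may include correlated errors, beam smearing, and uncertain distances and inclinations. For a declining galaxy, each parameter value of simple MOND or of MSTG gives exactly the same distribution of the data as some declining halo with the same baryons. Three conclusions follow.

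First, the best $\chi^2$ among declining halos is never larger than that of simple MOND or MSTG. Second, suppose that a test rejects dark matter with probability at most $p$ for every declining halo. It then rejects with probability at most $p$ when simple MOND or MSTG is true, however good the data are. Third, any prior on the parameters of these theories induces a prior on halos with the same Bayesian evidence. For simple MOND and multi-Gaussian galaxies, all three statements hold for spherical halos.

For the RAR and standard functions, with independent errors $\sigma_i$, the triangle inequality gives
\begin{equation}
\sqrt{\chi^2_{\rm DM}}\le\sqrt{\chi^2_{\rm MOND}}+\delta\left[\sum_i\frac{V_{\rm MOND}^2(R_i)}{\sigma_i^2}\right]^{1/2}.
\end{equation}
Here $\chi^2_{\rm DM}$ belongs to the halo constructed above, with unchanged mass-to-light ratios.

\subsection{The sample of Li, Tang and Lin}

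LTL model each HSB galaxy by an exponential disk and a bulge of the form (\ref{eq:bulge}), so all nine models are declining. Eight have $N>0.66$ and are multi-Gaussian. The exception is ESO323G25, with $N=0.0212$. The simple MOND fit of each HSB galaxy is therefore also an exact dark matter fit, and in eight cases the halo is spherical.

For example, LTL discarded both of their halo fits for ESO215G39 and ESO322G77. Equation (\ref{eq:Mh}) gives these galaxies spherical halos of non-increasing density. Their $\chi^2$ values are $5.61$ and $2.83$, those of simple MOND in Table V of LTL.

The Bayesian Information Criterion of LTL assigns six HSB galaxies to MOND. The three won by the simple function (ESO322G77, ESO445G19 and ESO509G80) become exact ties with a spherical halo that has no additional parameter. The three won by the standard function (ESO215G39, ESO323G25 and ESO569G17) are matched to within $2\%$ at every radius. For these galaxies, this confirms the suspicion of LTL that the halo profiles were at fault.

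For the LSB galaxies the same conclusions hold whenever the stars and gas together meet our hypotheses. LTL do not tabulate the gas profiles, and we have not checked this.

\subsection{A test that needs no halo profile}\label{sec:test}

Declining halos cannot produce arbitrary curves. Put $\Omega_h^2=(V^2-Rg_N)/R^2$. For every declining halo and all $0<R<R_1$,
\begin{equation}\label{eq:test}
\Omega_h^2(R)\ge\frac2\pi\int_0^\infty\Omega_h^2\Big(\sqrt{R_1^2+(R_1^2-R^2)u^2}\Big)\frac{du}{1+u^2}.
\end{equation}

To prove this, start a Brownian motion in $\mathbb R^5$ at $(\bm x,0)$ with $|\bm x|=R$. Stop it on the set $z=0$, $|\bm x'|\ge R_1$. Since $U_h$ is non-negative and superharmonic, its initial value is at least its mean at the stopping point. The trace of the motion on $z=0$ is the isotropic Cauchy process \cite{MO}. The exit point of that process from the ball has the density \cite{BGR}
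\begin{equation}
\frac1{\pi^3}\left(\frac{R_1^2-R^2}{R'^2-R_1^2}\right)^{1/2}\frac1{|\bm x-\bm x'|^4},\qquad R'=|\bm x'| .
\end{equation}
The three-sphere of radius $R'$ has area $2\pi^2R'^3$, and the mean of $|\bm x-\bm x'|^{-4}$ over it is $1/[R'^2(R'^2-R^2)]$. The substitution $R'^2=R_1^2+(R_1^2-R^2)u^2$ now gives Eq.~(\ref{eq:test}).

The integrand is non-negative, so the integral may be cut off at the last observed radius $R_2>R_1$. In particular,
\begin{equation}\label{eq:test2}
\Omega_h^2(R)\ge\frac2\pi\arccos\frac{R_1}{R_2}\;\inf_{R_1\le R'\le R_2}\Omega_h^2(R').
\end{equation}
A well-resolved violation excludes every declining halo, whatever its profile and flattening.

For a point mass with the standard or RAR function, $\Omega_h^2\to0$ as $R\to0$, which violates Eq.~(\ref{eq:test2}). The hollow halos of Milgrom and Sanders \cite{MS} therefore cannot be removed by flattening the halo. The MSTG shortcut of LTL also gives $\Omega_h^2\to0$ for their galaxy models, since $f(u)\simeq u^2/2$. In view of Theorem~\ref{th:free}, this is a feature of the shortcut and not of the summed law (\ref{eq:mstg}).

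\section{Discussion and summary}\label{sec:summary}

We have compared MOND and MSTG with the whole class of declining halos. For declining galaxies, the rotation curves of simple MOND and of weak-field MSTG belong to this class exactly. For a general interpolation function, the worst-case mismatch equals the distance (\ref{eq:Lambda}) of the excess acceleration from the concave functions. It is below $1\%$ in velocity for the RAR function and below $2\%$ for the standard function. For multi-Gaussian galaxies, spherical halos are enough to reach these MOND bounds. The galaxies that prove the bounds optimal are artificial sharp-edged disks, and a particular smooth galaxy may allow a smaller residual.

The results have definite limits. They concern the algebraic law (\ref{eq:mond}), and not the field equations of Refs.~\cite{BM,M10}, which differ from it in flattened systems. They concern only the radial force in the plane, so vertical motions and lensing can still separate the theories. Baryons with strong rings or central holes are covered only through Eq.~(\ref{eq:crit}) and the estimate at the end of Section~\ref{sec:three}. We have not shown that the matching halos are in dynamical equilibrium, or that they form in any cosmological model.

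Nor are the results evidence for dark matter. MOND predicts one curve from the baryons, while our halo is built to follow that prediction. The relation between the two hypotheses is one-sided. Within our assumptions, a rotation curve can contradict simple MOND while admitting a declining halo, but the reverse cannot happen. A preference for simple MOND in such a comparison is thus a test of the assumed halo profile, or of the prior on halos, and should be reported as such.

\end{document}
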